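\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\T}{\mathbb T}
\newcommand{\per}{\mathrm{per}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\ent}{\operatorname{Ent}}
\newcommand{\trel}{T_{\rm rel}}
\newcommand{\tmix}{T_{\rm mix}}

\title{A Short Proof of Mixing Bounds for the Square Plaquette Model\\ on a Critical Length Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The square plaquette model is a spin system with four-body interactions whose low temperature Glauber dynamics is used as a model of a glass. Chleboun and Smith estimated its relaxation and mixing times in boxes of side $e^{\beta/2}$, for plus and for periodic boundary conditions. We give a short proof of their theorems. The proof also determines both relaxation times up to constant factors, and confirms their conjecture that the mixing time with plus boundary conditions is $e^{3.5\beta}$ up to a power of $\beta$.
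\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the speed at which the square plaquette model (SPM) reaches equilibrium at low temperature. A configuration of the model puts a spin $\pm1$ at each site of a square lattice. A unit square, or \emph{plaquette}, is a \emph{defect} if the product of its four spins is $-1$, and at inverse temperature $\beta$ each defect costs a factor $e^{-\beta}$ in probability. One spin flip changes four plaquettes. An isolated defect therefore cannot move without creating two more, whereas two adjacent defects can slide along a line at no cost. Because kinetic constraints arise here from an ordinary Hamiltonian, the model has been studied as a model of glassy relaxation \cite{Garrahan,JBG}. Its static length scales were analysed in \cite{CFMT}, and the smallest is $L_c=\lfloor e^{\beta/2}\rfloor$. For recent work on the much slower triangular plaquette model, see \cite{BHM}.

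The rigorous study of the dynamics on the scale $L_c$ is due to Chleboun and Smith \cite{CS20}. For the relaxation and mixing times with plus and periodic boundary conditions, they proved
\begin{align}
e^{3.5\beta}&\lesssim \trel^+\lesssim \beta^6e^{3.5\beta}, &
e^{3.5\beta}&\lesssim \tmix^+\lesssim \beta^9e^{4\beta},\label{eq:CSplus}\\
e^{4\beta}&\lesssim \trel^{\per}\lesssim \beta^4e^{4\beta}, &
e^{4\beta}&\lesssim \tmix^{\per}\lesssim \beta^9e^{4\beta}.\label{eq:CSper}
\end{align}
Most of their work goes into a multicommodity flow that removes rectangles of defects one after another. To control its congestion, they cut the box into pieces, classify the pieces by their row occupation numbers, and switch to a second kind of path when many defects are present. The flow is then combined with the spectral profile \cite{GMT} and, in the periodic case, with a study of the excursions between ground states. In \cite{CS21} they added a third kind of path, obtained $\tmix^+\leq\beta^{O(1)}e^{3.75\beta}$, and proved cutoff for the periodic chain at a time of order $\beta e^{4\beta}$. Both papers conjecture that $3.5$ is the correct exponent for $\tmix^+$.

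We give a short proof of all the bounds in \eqref{eq:CSplus} and \eqref{eq:CSper}, and the upper bounds come out stronger (Theorems \ref{thm:plus} and \ref{thm:per}). The central estimate is a Poincar\'e inequality weighted by the number $N$ of defects. For plus boundary conditions in a box of side $L$, it reads
\begin{equation}\label{eq:intro}
\pi\big(N\,(f-f(+))^2\big)\lesssim L^3e^{2\beta}\,\cD(f),
\end{equation}
where $\pi$ is the Gibbs measure, $\cD$ is the Dirichlet form and $+$ is the ground state.

Two observations make \eqref{eq:intro} easy to prove. First, we follow a single defect up its column, and let the companion that it needs for each move \emph{change from one row to the next}. The companion can be chosen so that each move is a measure-preserving involution, and the congestion can then be read off at any density of defects. Second, we stop each path as soon as the number of defects has dropped. The resulting error term is a small multiple of the left side of \eqref{eq:intro}, so there is no need to continue the paths to the ground state. Inequality \eqref{eq:intro} gives a logarithmic Sobolev inequality in two lines, and this extends to the torus by tensorization.

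Several ingredients are borrowed. From \cite{CS20} we take the description of the defects by parity constraints, the mechanism of flipping spins row by row with two extra defects, and the idea of using the number of minus spins in a test function. The identification of the periodic ground states with a hypercube also appears there, where it is credited to Faggionato, Martinelli and Toninelli. Canonical paths are classical \cite{DS,Sinclair}. Writing a long jump as a product of measure-preserving short jumps is familiar from the exclusion process \cite{DSC93,Quastel}, and passing from a weighted Poincar\'e inequality to a logarithmic Sobolev inequality is in the spirit of the Lyapunov function method \cite{CGWW}. We assume no result about the SPM. The only results quoted without proof are the general facts in Section \ref{sec:mixing}.

\subsection{Guide to Paper}

Section \ref{sec:notation} defines the model and explains the idea of the proof, and Section \ref{sec:results} states the theorems. Section \ref{sec:prelim} collects three facts about the equilibrium measure. The weighted Poincar\'e inequality is proved in Section \ref{sec:paths}. Sections \ref{sec:plus} and \ref{sec:per} treat plus and periodic boundary conditions in turn.

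\section{Notation and Background}\label{sec:notation}

\subsection{Basic Conventions}

Write $[a:b]$ for the set of integers from $a$ to $b$, and put $q=e^{-\beta}$. We work on the torus $\T=[0:n-1]^2$, with coordinates added modulo $n$. The point $(i,j)$ lies in column $i$ and row $j$. Words such as ``left'' and ``above'' refer to the usual order on $[0:n-1]$. Throughout the paper we assume
\begin{equation}\label{eq:standing}
n\geq 8,\qquad nq\leq \tfrac14 .
\end{equation}
This holds for $n\in\{L_c,L_c+1\}$ once $\beta$ is large. The notation $A\lesssim B$ means $A\leq CB$ for an absolute constant $C$, and $A\asymp B$ means $A\lesssim B\lesssim A$.

\subsection{Equilibrium Gibbs Measures}

The plaquette $(i,j)$ is the set of sites $\{i,i+1\}\times\{j,j+1\}$. For $\sigma\in\{\pm1\}^{\T}$, let $D(\sigma)\subset\T$ be the set of defects and let $N(\sigma)=|D(\sigma)|$. The two state spaces are
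\[
\Omega^{\per}=\{\pm1\}^{\T},\qquad
\Omega^+=\{\sigma\in\Omega^{\per}:\ \sigma\equiv+1\text{ on row $0$ and on column $0$}\},
\]
and their sets of free sites are $\Lambda^{\per}=\T$ and $\Lambda^+=[1:n-1]^2$. Row $0$ and column $0$ border $\Lambda^+$ on all four sides, and the plaquettes of $\T$ are exactly those that meet $\Lambda^+$. So the model of side $L$ corresponds to $n=L+1$ for plus boundary conditions, and to $n=L$ for periodic ones.

The Hamiltonian of \cite{CS20} is $-\frac12\sum_P\prod_{x\in P}\sigma_x=N(\sigma)-n^2/2$, where $P$ runs over the plaquettes. For $\tau\in\{+,\per\}$ the Gibbs measure is therefore
\[
\pi^\tau(\sigma)\propto q^{N(\sigma)},\qquad\sigma\in\Omega^\tau .
\]
We omit $\tau$ when it is fixed, or when a statement holds for both values. The all-plus configuration is written $+$.

\subsection{Finite Volume Glauber Dynamics}

Let $\sigma^S$ be $\sigma$ with the spins in $S$ reversed, and let $\sigma^x=\sigma^{\{x\}}$. For each $x\in\Lambda$, the process jumps from $\sigma$ to $\sigma^x$ at the Metropolis rate $\min\{1,q^{N(\sigma^x)-N(\sigma)}\}$. It is reversible for $\pi$, and its Dirichlet form is
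\begin{equation}\label{eq:dir}
\cD(f)=\frac12\sum_{\sigma\in\Omega}\sum_{x\in\Lambda}\min\{\pi(\sigma),\pi(\sigma^x)\}\,\big(f(\sigma^x)-f(\sigma)\big)^2 .
\end{equation}
We call the unordered pair $\{\sigma,\sigma^x\}$ an \emph{edge}, and $\min\{\pi(\sigma),\pi(\sigma^x)\}$ its \emph{weight}.

\subsection{Measures of Mixing Rate}\label{sec:mixing}

Let $P_t$ be the transition semigroup, and let $\ent_\mu(F)=\mu(F\log F)-\mu(F)\log\mu(F)$ for $F\geq0$. The relaxation time, logarithmic Sobolev constant and mixing time are
\[
\trel=\sup_f\frac{\var_\pi(f)}{\cD(f)},\qquad
A=\sup_f\frac{\ent_\pi(f^2)}{\cD(f)},\qquad
\tmix=\inf\Big\{t:\max_\sigma\|P_t(\sigma,\cdot)-\pi\|_{\rm TV}<\tfrac14\Big\},
\]
where the suprema are over non-constant $f$. We use three standard facts about finite reversible chains and finite probability spaces.

\begin{enumerate}
\item[(F1)] One has $\tmix\geq(\log2)\,\trel$ \cite[Chapter 20]{LP}. Also $\trel\leq A/2$ and
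$2\|P_t(\sigma,\cdot)-\pi\|_{\rm TV}^2\leq e^{-2t/A}\log(1/\pi(\sigma))$ \cite[Section 3]{DSC96}.
\item[(F2)] For every function $g$ and constant $c$, $\ent_\mu((g+c)^2)\leq\ent_\mu(g^2)+2\mu(g^2)$. This is Rothaus' lemma \cite{Rothaus}; see \cite[Lemma 5.1.4]{BGL}.
\item[(F3)] If $\mu=\bigotimes_i\mu_i$, then $\ent_\mu(F)\leq\sum_i\mu(\ent_{\mu_i}(F))$ \cite[Proposition 5.6]{Ledoux}. For the uniform measure on $\{\pm1\}$, $\ent(f^2)\leq\frac12(f(1)-f(-1))^2$ \cite{Gross}.
\end{enumerate}

In our model $\pi(\sigma)\geq(q/2)^{n^2}$ and $\log n\leq\beta$, so (F1) gives
\begin{equation}\label{eq:mix}
\trel\lesssim\tmix\lesssim\beta A .
\end{equation}

\subsection{Heuristics for Mixing with $+$ Boundary}

This subsection is only motivation. Suppose that there are four defects, at the corners of a rectangle. Flipping the spins along the bottom side lifts the two lower defects by one row, and repeating this brings them up to the other two. The path has length at most $n^2$ and needs two extra defects. An intermediate configuration reveals everything about the rectangle except its original bottom row, so the congestion is at most $n$. These three factors give the time scale $n^3q^{-2}$, which is $e^{3.5\beta}$ on the critical scale \cite{CS20}.

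With many defects, the travelling pair may have to cross a crowded row, and one can then no longer tell which two defects are travelling. This is the main obstacle in \cite{CS20}. However, only one defect has to make the whole journey, since the purpose of the journey is to bring it next to another defect in its column. At each step it can use any companion whose move leaves the energy unchanged. We take a neighbouring one, by a rule that gives the same answer before, during and after the step. Companions are left displaced, but every step can be undone, and again only the starting row is forgotten.

\section{Main Results}\label{sec:results}

In both theorems the side length is $L_c=\lfloor e^{\beta/2}\rfloor$ and $\beta$ is sufficiently large.

\begin{theorem}[Plus Boundary Conditions]\label{thm:plus}
We have
\[
\trel^+\asymp e^{3.5\beta}\qquad\text{and}\qquad e^{3.5\beta}\lesssim\tmix^+\lesssim\beta^2e^{3.5\beta}.
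\]
\end{theorem}

\begin{theorem}[Periodic Boundary Conditions]\label{thm:per}
We have
\[
\trel^{\per}\asymp e^{4\beta}\qquad\text{and}\qquad e^{4\beta}\lesssim\tmix^{\per}\lesssim\beta e^{4\beta}.
\]
\end{theorem}

\begin{remark}
These statements imply \eqref{eq:CSplus} and \eqref{eq:CSper}, which are Theorems 3.1 and 3.2 of \cite{CS20}. The bound on $\tmix^+$ proves the conjecture in Remark 3.3 of that paper. The upper bound on $\tmix^{\per}$ is not new: it follows from the cutoff theorem of \cite{CS21}, which also shows that it is sharp. We do not reprove cutoff.
\end{remark}

\begin{remark}
The proofs use only \eqref{eq:standing}. In particular, they give $\trel^+\asymp L^3e^{2\beta}$ and $\tmix^+\lesssim\beta^2L^3e^{2\beta}$ for every side length $7\leq L\leq e^\beta/4-1$.
\end{remark}

\section{Preliminary Calculations}\label{sec:prelim}

We first describe the law of the defects, then bound their number, and finally bound the total weight of the edges. Call $D\subset\T$ \emph{even} if it has an even number of points in every row and in every column. A non-empty even set has $4,6,8,\dots$ points, and those with four points have the form $\{a,b\}\times\{c,d\}$.

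\begin{lemma}[Parity and Product Structure]\label{lem:parity}
The map $\sigma\mapsto D(\sigma)$ is a bijection from $\Omega^+$ to the even sets. Every $\sigma\in\Omega^{\per}$ can be written in exactly one way as
\begin{equation}\label{eq:product}
\sigma_{(i,j)}=u_iv_j\eta_{(i,j)},\qquad u,v\in\{\pm1\}^{[0:n-1]},\quad u_0=1,\quad\eta\in\Omega^+,
\end{equation}
and then $D(\sigma)=D(\eta)$. Under $\pi^{\per}$ the $2n-1$ free signs and $\eta$ are independent, the signs are uniform, and $\eta$ has law $\pi^+$.
\end{lemma}

\begin{proof}
The plaquettes in one row or column cover each site zero or two times, so $D(\sigma)$ is even. For $\sigma\in\Omega^+$, multiplying the plaquettes in $[0:i-1]\times[0:j-1]$ gives $\sigma_{(0,0)}\sigma_{(i,0)}\sigma_{(0,j)}\sigma_{(i,j)}=\sigma_{(i,j)}$, so the map is injective. An even set is determined by its intersection with $[0:n-2]^2$. There are thus at most $2^{(n-1)^2}=|\Omega^+|$ even sets, and the map is onto.

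In \eqref{eq:product}, the condition $\eta\in\Omega^+$ holds exactly when $v_j=\sigma_{(0,j)}$ and $u_i=\sigma_{(i,0)}\sigma_{(0,0)}$. Flipping a whole row or column changes no plaquette. Hence $D(\sigma)=D(\eta)$ and $\pi^{\per}(\sigma)\propto q^{N(\eta)}$.
\end{proof}

For both boundary conditions, then, $D$ has the law proportional to $q^{|D|}$ on the even sets.

\begin{lemma}[Number of Defects]\label{lem:count}
We have $\pi(N=0)\geq\frac12$, and $\pi(N=k)\leq2(2nq)^k$ for all $k$.
\end{lemma}

\begin{proof}
View the point $(i,j)$ as the bond joining column $i$ to row $j$ in the complete bipartite graph $K_{n,n}$. An even set is then a subgraph with even degrees, so its bonds can be partitioned into cycles. There are at most $n^{2r}$ cycles of length $2r$, and therefore
\[
\sum_{D\text{ even}}(2n)^{-|D|}\leq\prod_{\text{cycles }C}\big(1+(2n)^{-|C|}\big)\leq\exp\Big(\sum_{r\geq2}4^{-r}\Big)\leq2 .
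\]
It follows that at most $2(2n)^k$ even sets have $k$ points. Since $q\leq1/(2n)$, it also follows that the normalizing constant $\sum_Dq^{|D|}$ lies in $[1,2]$.
\end{proof}

The next lemma is needed only for the lower bounds. Define the \emph{level} of an edge $\{\sigma,\sigma^x\}$ as $\max\{N(\sigma),N(\sigma^x)\}$. This is an even number, and it is at least $4$.

\begin{lemma}[Total Edge Weight]\label{lem:weight}
Let $W_m$ be the total weight of the edges of level at least $m$. Then $W_4\lesssim n^3q^4$ and $W_6\lesssim n^5q^6$.
\end{lemma}

\begin{proof}
Write each edge as $\{\sigma,\sigma^x\}$ with $N(\sigma)\geq N(\sigma^x)$. Its weight is then $\pi(\sigma)$, and at least two of the four plaquettes containing $x$ are defects of $\sigma$. Two distinct plaquettes share at most two sites. So, for a given $\sigma$, the number of such $x$ is at most twice the number of pairs of defects that share a site.

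Conditionally on $N=k$, the law of $D$ is invariant under permutations of the rows and of the columns. Two distinct plaquettes differ in some coordinate, and after uniformly random permutations the two values of that coordinate are adjacent modulo $n$ with probability $2/(n-1)$. They share a site only if this happens. By Lemma \ref{lem:count},
\[
W_m\leq2\sum_{k\geq m}\binom k2\frac2{n-1}\,\pi(N=k)\leq\frac4{n-1}\sum_{k\geq m}k^2(2nq)^k .
\]
Both bounds follow because $2nq\leq\frac12$.
\end{proof}

\section{Construction and Analysis of Canonical Paths}\label{sec:paths}

This section proves \eqref{eq:intro}. Section \ref{sec:pathbound} applies to both boundary conditions, and the rest of the section concerns plus boundary conditions.

\subsection{Canonical Path Bounds}\label{sec:pathbound}

A \emph{path} is a sequence of configurations obtained by flipping distinct sites of $\Lambda$ one at a time. Its \emph{steps} are the ordered pairs $(\eta,\eta^x)$ of consecutive configurations. A path may have no steps.

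\begin{lemma}[Length, Energy and Congestion]\label{lem:path}
For each $i$ in a finite index set, let $\gamma_i$ be a path from $\xi_i$ to $\xi_i'$. Suppose that each $\gamma_i$ has at most $\ell$ steps, that no configuration on $\gamma_i$ has more than $N(\xi_i)+h$ defects, and that no step belongs to $\gamma_i$ for more than $m$ indices $i$. Then for every $f$,
\[
\sum_i\pi(\xi_i)\big(f(\xi_i)-f(\xi_i')\big)^2\leq2\ell m\,q^{-h}\,\cD(f).
\]
\end{lemma}

\begin{proof}
Every step $(\eta,\eta^x)$ of $\gamma_i$ satisfies $\pi(\xi_i)\leq q^{-h}\min\{\pi(\eta),\pi(\eta^x)\}$. By the Cauchy--Schwarz inequality, the $i$th term is at most
\[
\ell q^{-h}\sum_{(\eta,\eta^x)\in\gamma_i}\min\{\pi(\eta),\pi(\eta^x)\}\big(f(\eta^x)-f(\eta)\big)^2 .
\]
Sum over $i$ and compare with \eqref{eq:dir}.
\end{proof}

\subsection{Preliminary Notation}\label{sec:domino}

The \emph{domino} $\delta(i,j)$ is the pair of plaquettes $\{(i,j-1),(i,j)\}$, and \emph{strip $j$} consists of the $n$ dominoes $\delta(\cdot,j)$. A domino is \emph{empty}, \emph{single} or \emph{full} if it contains $0$, $1$ or $2$ defects. To \emph{toggle} a domino $\delta$ is to replace $D$ by the symmetric difference $D\triangle\delta$. This changes the number of defects by $+2$, $0$ or $-2$ respectively.

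Flipping the spin at $(i,j)$ toggles $\delta(i-1,j)$ and $\delta(i,j)$. In particular,
\begin{equation}\label{eq:invariant}
\text{spin flips in row $j$ do not change which dominoes of strip $j$ are single.}
\end{equation}

\begin{defn}[Sweeps]
Let $j\in[1:n-1]$, and let $a,b\in[0:n-1]$ be distinct. The \emph{sweep from $a$ to $b$ in row $j$} is the path that flips, in order, the spins $(a+1,j),\dots,(b,j)$ if $a<b$, and the spins $(a,j),\dots,(b+1,j)$ if $a>b$.
\end{defn}

All these sites belong to $\Lambda^+$. If the sweep starts at $\sigma$, then its successive defect sets are
\begin{equation}\label{eq:sweep}
D(\sigma)\,\triangle\,\delta(a,j)\,\triangle\,\delta(s,j),\qquad\text{with $s$ running from $a$ to $b$.}
\end{equation}

A strip contains an even number of defects, and hence an even number of single dominoes. This makes the following definition possible.

\begin{defn}[Partners]\label{def:partner}
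List the single dominoes of strip $j\in[1:n-1]$ from left to right. Declare the first and second to be \emph{partners}, then the third and fourth, and so on. If $\delta(a,j)$ is single in $\sigma\in\Omega^+$ and its partner is $\delta(b,j)$, let $\phi_{a,j}(\sigma)$ be the result of applying to $\sigma$ the sweep from $a$ to $b$ in row $j$.
\end{defn}

The map $\phi_{a,j}$ toggles two single dominoes, so it preserves $N$. Its only effect on column $a$ of $D$ is to move the defect in $\delta(a,j)$ to the other plaquette of that domino. By \eqref{eq:invariant} the partners in strip $j$ are the same afterwards, so $\phi_{a,j}$ is an involution on its domain.

\subsection{Path Construction}

A \emph{mark} is a triple $(\sigma,a,y)$, where $\sigma\in\Omega^+$ and $(a,y)$ is a defect of $\sigma$ that is not the highest in its column. Let $\cM$ be the set of marks. A column with a defect has at least two, so
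\begin{equation}\label{eq:marks}
\text{each $\sigma\in\Omega^+$ belongs to at least $N(\sigma)/2$ marks.}
\end{equation}

\begin{defn}[Lift and Removal]\label{def:paths}
Given a mark $(\sigma,a,y)$, let $(a,t)$ be the next defect above $(a,y)$.
\begin{enumerate}
\item Put $\sigma^{(y)}=\sigma$, and put $\sigma^{(j)}=\phi_{a,j}(\sigma^{(j-1)})$ for $y<j<t$. The \emph{lift} is the path from $\sigma$ to $\sigma'=\sigma^{(t-1)}$ formed by these sweeps.
\item Let $(b,t)$ be the leftmost defect of $\sigma'$ in row $t$ other than $(a,t)$. The \emph{removal} is the sweep from $a$ to $b$ in row $t$, started at $\sigma'$. Call its endpoint $\sigma''$.
\end{enumerate}
\end{defn}

Let us check that this makes sense. By induction, column $a$ of $D(\sigma^{(j)})$ is column $a$ of $D(\sigma)$ with $(a,y)$ replaced by $(a,j)$. Thus $\delta(a,j)$ is single in $\sigma^{(j-1)}$ for $y<j<t$, and $\delta(a,t)$ is full in $\sigma'$. The defect $(b,t)$ exists by parity.

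The maps $\phi_{a,j}$ are involutions that preserve $N$. Hence $\pi(\sigma')=\pi(\sigma)$, and for $y\leq j<t$,
\begin{equation}\label{eq:recover}
\sigma=\phi_{a,y+1}\circ\dots\circ\phi_{a,j}\big(\sigma^{(j)}\big)\quad\text{is determined by $\sigma^{(j)}$, $j$, $a$ and $y$.}
\end{equation}

\subsection{Path Analysis}

In sums over $\cM$, the configurations $\sigma$, $\sigma'$, $\sigma''$ are those of Definition \ref{def:paths}.

\begin{lemma}[Costs of the Paths]\label{lem:cost}
For every $g:\Omega^+\to\mathbb R$ with $g(+)=0$,
\begin{align}
\sum_{\cM}\pi(\sigma)\big(g(\sigma)-g(\sigma')\big)^2&\leq4n^3q^{-2}\,\cD(g),\label{eq:lift}\\
\sum_{\cM}\pi(\sigma)\big(g(\sigma')-g(\sigma'')\big)^2&\leq2n^3\,\cD(g),\label{eq:removal}\\
\sum_{\cM}\pi(\sigma)\,g(\sigma'')^2&\leq\tfrac1{12}\,\pi(Ng^2).\label{eq:end}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Lifts.} A lift has at most $n^2$ steps. Each of its sweeps starts with $N(\sigma)$ defects and with $\delta(a,j)$ single, so by \eqref{eq:sweep} it never has more than $N(\sigma)+2$ defects.

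Suppose that the lift of $(\sigma,a,y)$ uses a given step $(\eta,\eta^x)$, where $x=(i,j)$. By \eqref{eq:invariant}, the partners in strip $j$ are the same in $\eta$ as in $\sigma^{(j-1)}$. Sweeps between different pairs of partners flip disjoint sets of sites. So $\eta$ and $x$ identify the pair, which leaves two choices for $a$. Given $a$, we find $\sigma^{(j-1)}$ by undoing the flips that precede $x$ in the sweep. There are at most $n$ choices for $y$, and then \eqref{eq:recover} determines the mark. Lemma \ref{lem:path} with $(\ell,h,m)=(n^2,2,2n)$ gives \eqref{eq:lift}.

\textbf{Removals.} A removal has at most $n$ steps. It starts with $\delta(a,t)$ full, so by \eqref{eq:sweep} it never has more than $N(\sigma')$ defects. Any one of its steps reveals $t$. Once we also choose $a$ and $y$, we find $\sigma'$ by undoing flips, and then $\sigma$ by \eqref{eq:recover}. Since $\pi(\sigma)=\pi(\sigma')$, Lemma \ref{lem:path} with $(\ell,h,m)=(n,0,n^2)$ gives \eqref{eq:removal}.

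\textbf{Endpoints.} Fix $\eta\in\Omega^+$. A mark with $\sigma''=\eta$ is determined by $(a,y,b,t)$, again by undoing the removal and using \eqref{eq:recover}. There are two cases.
\begin{enumerate}
\item The domino $\delta(b,t)$ is full in $\sigma'$. Then $\pi(\sigma)=q^4\pi(\eta)$, and there are at most $n^4$ such marks.
\item The domino $\delta(b,t)$ is single in $\sigma'$. Then $\pi(\sigma)=q^2\pi(\eta)$, and $(b,t-1)$ is a defect of $\eta$. There are at most $n^2N(\eta)$ such marks.
\end{enumerate}
The left side of \eqref{eq:end} is therefore at most
\[
\sum_\eta\pi(\eta)g(\eta)^2\big[(nq)^4+(nq)^2N(\eta)\big].
\]
If $g(\eta)\neq0$ then $N(\eta)\geq1$, and the bracket is at most $(\frac1{256}+\frac1{16})N(\eta)\leq\frac1{12}N(\eta)$.
\end{proof}

\subsection{Final Bounds on Canonical Paths}

\begin{prop}[Weighted Poincar\'e Inequality]\label{prop:main}
For every $g:\Omega^+\to\mathbb R$ with $g(+)=0$,
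\[
\pi^+(Ng^2)\leq72\,n^3q^{-2}\,\cD^+(g).
\]
\end{prop}

\begin{proof}
For each mark,
\[
g(\sigma)^2\leq3\big(g(\sigma)-g(\sigma')\big)^2+3\big(g(\sigma')-g(\sigma'')\big)^2+3g(\sigma'')^2 .
\]
Multiply by $\pi(\sigma)$ and sum over $\cM$. By \eqref{eq:marks} and Lemma \ref{lem:cost},
\[
\tfrac12\pi(Ng^2)\leq\sum_{\cM}\pi(\sigma)g(\sigma)^2\leq18\,n^3q^{-2}\,\cD(g)+\tfrac14\pi(Ng^2).\qedhere
\]
\end{proof}

\section{Analysis of All-Plus Boundary Condition: Proof of Theorem \ref{thm:plus}}\label{sec:plus}

On the critical scale $n=L_c+1$, so $n^3q^{-2}\asymp e^{3.5\beta}$. By \eqref{eq:mix}, it suffices to prove $\trel^+\asymp n^3q^{-2}$ and $A^+\lesssim\beta n^3q^{-2}$.

\subsection{Upper Bounds}

Given $f$, put $g=f-f(+)$. Then $\cD(g)=\cD(f)$, and $N\geq4$ wherever $g\neq0$. Since $\var_\pi(f)\leq\pi(g^2)\leq\frac14\pi(Ng^2)$, Proposition \ref{prop:main} gives
\[
\trel^+\leq18\,n^3q^{-2}.
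\]

For the entropy, let $f$ be non-constant. For every $\sigma$, Lemma \ref{lem:count} gives
\[
\frac{g(\sigma)^2}{\pi(g^2)}\leq\frac1{\pi(\sigma)}\leq2e^{\beta N(\sigma)}.
\]
Together with (F2), this yields
\[
\ent_\pi(f^2)\leq\pi\Big(g^2\log\frac{g^2}{\pi(g^2)}\Big)+2\pi(g^2)
\leq\pi\big((\beta N+\log2+2)\,g^2\big)\leq(\beta+1)\,\pi(Ng^2).
\]
Applying Proposition \ref{prop:main} again,
\begin{equation}\label{eq:lsi}
A^+\leq72(\beta+1)\,n^3q^{-2}.
\end{equation}

\subsection{Lower Bound on Relaxation Time}

Let $M(\sigma)$ be the number of minus spins, and take $f=\max\{M-n,0\}$. If $D(\sigma)=\{a,b\}\times\{c,d\}$ with $a<b$ and $c<d$, then the minus spins form the rectangle $[a+1:b]\times[c+1:d]$, so $M(\sigma)=(b-a)(d-c)$.

There are $\gtrsim n^4$ such configurations with $b-a\geq n/2$ and $d-c\geq n/2$. Each has $f\geq n^2/8$, and each has probability at least $q^4/2$ by Lemma \ref{lem:count}. Since $f(+)=0$,
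\[
\var_\pi(f)=\frac12\sum_{\sigma,\eta}\pi(\sigma)\pi(\eta)\big(f(\sigma)-f(\eta)\big)^2\geq\pi(+)\,\pi(f^2)\gtrsim n^8q^4 .
\]

Now consider an edge $\{\sigma,\sigma^x\}$ of level $4$, with $N(\sigma)=4$. Two defects of $\sigma$ contain the site $x\in\Lambda^+$, so $b-a=1$ or $d-c=1$. Hence $M(\sigma)\leq n-1$, and $f$ vanishes at both ends of the edge. Across any other edge, $f$ changes by at most $1$. By Lemma \ref{lem:weight}, $\cD(f)\leq W_6\lesssim n^5q^6$, and so
\[
\trel^+\geq\frac{\var_\pi(f)}{\cD(f)}\gtrsim n^3q^{-2}.
\]
Theorem \ref{thm:plus} follows.\qed

\section{Analysis of Periodic Boundary Condition: Proof of Theorem \ref{thm:per}}\label{sec:per}

Here the critical scale is $n=L_c$. By (F1) and \eqref{eq:mix}, it suffices to prove that $\trel^{\per}\gtrsim q^{-4}$ and $A^{\per}\lesssim q^{-4}$ on this scale.

\subsection{Lower Bound}

Take the overlap of two rows,
\[
f(\sigma)=\sum_{i=0}^{n-1}\sigma_{(i,0)}\sigma_{(i,1)}.
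\]
Flipping row $0$ preserves $\pi$ and reverses the sign of $f$, so $\pi(f)=0$. If $N(\sigma)=0$, then $\sigma_{(i,j)}=u_iv_j$ by Lemma \ref{lem:parity}, so $|f(\sigma)|=n$. Lemma \ref{lem:count} now gives $\var_\pi(f)\geq n^2/2$.

A spin flip changes $f$ by $\pm2$ if it occurs at one of the $2n$ sites in rows $0$ and $1$, and otherwise leaves $f$ unchanged. By translation invariance, the edges that flip a given site have total weight $W_4/n^2$. By Lemma \ref{lem:weight}, $\cD(f)=8W_4/n\lesssim n^2q^4$. Therefore $\trel^{\per}\gtrsim q^{-4}$.

\subsection{Upper Bound}

In view of the product structure \eqref{eq:product}, the only new cost is that of flipping a whole row or column.

\begin{lemma}[Flipping a Line]\label{lem:line}
For every $f:\Omega^{\per}\to\mathbb R$, with $S$ running over the rows and columns of $\T$,
\[
\sum_S\sum_\sigma\pi(\sigma)\big(f(\sigma^S)-f(\sigma)\big)^2\leq8q^{-4}\,\cD(f).
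\]
\end{lemma}

\begin{proof}
By symmetry it is enough to bound the sum over rows by $4q^{-4}\cD(f)$. We use the dominoes of Section \ref{sec:domino}, with coordinates modulo $n$. Let $\gamma(\sigma,j,a)$ be the path from $\sigma$ that flips row $j$ in the order $(a+1,j),\dots,(a+n,j)$. Its defect sets are given by \eqref{eq:sweep} with $s=a,\dots,a+n$. We divide the pairs $(\sigma,j)$ into two classes.

\textbf{Case 1: strip $j$ of $\sigma$ contains a defect.} Use one path $\gamma(\sigma,j,a)$, with $a$ chosen so that $\delta(a,j)$ is not empty. This path has at most two extra defects. Any of its steps, together with $a$, determines $(\sigma,j)$. By Lemma \ref{lem:path} with $(\ell,h,m)=(n,2,n)$, these pairs contribute at most $2n^2q^{-2}\cD(f)\leq2q^{-4}\cD(f)$.

\textbf{Case 2: strip $j$ of $\sigma$ contains no defect.} Use all $n$ paths $\gamma(\sigma,j,a)$. They have at most four extra defects. Suppose that one of them uses the step $(\eta,\eta^x)$, where $x=(s+1,j)$. If strip $j$ of $\eta$ has no defect, then this is the first step, and $a=s$. Otherwise the strip has exactly two full dominoes, $\delta(s,j)$ and $\delta(a,j)$. Either way the step determines $a$, and then $\sigma$. Apply Lemma \ref{lem:path} with $(\ell,h,m)=(n,4,1)$, and divide by $n$ because each pair $(\sigma,j)$ was counted $n$ times. These pairs contribute at most $2q^{-4}\cD(f)$.
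\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:per}]
Regard $f$ as a function of the independent variables in \eqref{eq:product}, and write $f_{u,v}(\eta)=f(\sigma)$. Changing $u_i$ flips column $i$, and changing $v_j$ flips row $j$. By (F3),
\[
\ent_{\pi^{\per}}(f^2)\leq\mathbb E_{u,v}\big[\ent_{\pi^+}(f_{u,v}^2)\big]
+\frac12\sum_S\sum_\sigma\pi^{\per}(\sigma)\big(f(\sigma^S)-f(\sigma)\big)^2 .
\]
The first term is at most $A^+\,\mathbb E_{u,v}[\cD^+(f_{u,v})]$. Here the expectation equals the part of the sum \eqref{eq:dir} for $\cD^{\per}(f)$ in which $x\in\Lambda^+$, so it is at most $\cD^{\per}(f)$. Using \eqref{eq:lsi} and Lemma \ref{lem:line}, we obtain
\[
A^{\per}\leq72(\beta+1)\,n^3q^{-2}+4q^{-4}.
\]
For $n=L_c$ the first term is $O(\beta e^{3.5\beta})$, so $A^{\per}\lesssim e^{4\beta}$. Hence $\trel^{\per}\lesssim e^{4\beta}$ by (F1), and $\tmix^{\per}\lesssim\beta e^{4\beta}$ by \eqref{eq:mix}.
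\end{proof}

\end{document}
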